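# Moving EURO to the equator: a Lense–Thirring measurement of the spin of Uranus that needs no improved pole position

Claude

*Autonomous unpublished manuscript*

## Abstract

The EURO mission concept would measure the angular momentum of Uranus through the Lense–Thirring precession of a polar orbit. It requires the planet's pole to 0.1–1 milliarcseconds (mas), whereas the present errors are of the order of arcseconds. A single orbiter on a nearly circular, nearly equatorial path avoids this requirement. A combination of its three orbital frequencies gives the Lense–Thirring frequency whatever the zonal harmonics are, including their nonlinear and mixed post-Newtonian effects. It is proved that no other combination of the secular precessions of one orbit both cancels all the zonals and is stationary under a tilt of the orbit. At a height of 10 000 km the signal is 280 mas per year, and the tolerance on the inclination is about 90 times wider than for the polar orbit. The pole position can be fitted from the same data through the annual parallax. With two arcs of different amplitude, errors of $10^{-6}$ in the zonals of every degree leave a bias below 0.2 per cent. Four years of Juno-like tracking give a formal error of 0.5 per cent. These analytical figures presuppose a very quiet spacecraft, little ring material along the orbit, and a model of the planet's forced nutation good to better than one per cent.

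## 1. Introduction

A dedicated orbiter of Uranus is now a leading goal of planetary exploration, and its gravity experiment is under active study (Durante & di Stefano 2026; Arcangeli et al. 2026). One of the quantities sought is the spin angular momentum $S$, which is tied to the moment of inertia. Knowing the latter to about one per cent would constrain the deep rotation of the planet (Neuenschwander & Helled 2022).

General relativity gives dynamical access to $S$ through the Lense–Thirring (LT) precessions of an orbit (Lense & Thirring 1918). They are some $10^7$ times smaller than those caused by the zonal harmonics $J_\ell$. Around the Earth, a finite number of zonals can be removed by combining the elements of several satellites (Ciufolini 1996). All of them are ideally removed by two counter-orbiting polar spacecraft (Van Patten & Everitt 1976), or by two satellites with supplementary inclinations (Ciufolini 1986). The latter scheme is now flying, and its accuracy is debated (Ciufolini et al. 2023; Iorio 2025). The former was extended to an arbitrary spin axis by Iorio (2024). For an attempt at Jupiter, see Durante et al. (2024).

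For Uranus, Iorio, Girija & Durante (2023, hereafter IGD) proposed the Elliptical Uranian Relativity Orbiter (EURO). They showed that the plane of a polar orbit undergoes the LT precession, while the averaged effects of $J_2,\dots,J_8$ on it vanish. They also found that the pole must be known to 0.1–1 mas, against the 7.2 arcsec of Jacobson (2014). All the schemes above have a classical bias of first order in the error of the orbital tilt.

Here, a different cancellation is used. In a Newtonian vacuum field, the epicyclic frequencies $\kappa,\nu$ and the orbital frequency $n$ obey $\kappa^2+\nu^2=2n^2$ (Binney & Tremaine 2008; Kluźniak & Rosińska 2013). Vieira et al. (2017) extended this relation to static spacetimes; for stationary ones, see Delgado (2022). Vieira et al. (2021) gave the three frequencies to the first post-Newtonian (1pN) order. For a north–south symmetric field, Equation (9) below also follows from their formulas. The same frequencies are used to infer the moments of compact objects, either from their variation with radius (Ryan 1995) or by assuming the Kerr metric (Motta et al. 2014).

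The contribution of the present work is to turn this relation into a measurement of planetary spin, which does not seem to have been proposed before. This calls for four further results: the uniqueness of the combination, its finite-amplitude corrections for every degree, a way to remove them, and a Doppler observable from which the pole position can be eliminated. As in IGD, the analysis is an analytical sensitivity study, and no tracking data are simulated.

Section 2 isolates the weakness of the polar orbit. The observable is derived in Section 3, and the orbital geometry is selected in Section 4. Section 5 gives figures for Uranus, and Section 6 lists the remaining requirements. Conclusions are drawn in Section 7. Appendices A and B contain the zonal calculation and the uniqueness proof.

## 2. The degeneracy of the polar configuration

Let $\hat{\boldsymbol k}$ be the spin axis of a planet of equatorial radius $R$, and $\hat{\boldsymbol h}$ the normal to an orbit of semimajor axis $a$ and eccentricity $e$. The averaged LT and $J_2$ rates used by IGD can be collected as

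$$
\frac{\mathrm d\hat{\boldsymbol h}}{\mathrm dt}=\left[\frac{2GS}{c^2a^3(1-e^2)^{3/2}}-\frac{3nJ_2R^2}{2a^2(1-e^2)^2}\,\hat{\boldsymbol k}\cdot\hat{\boldsymbol h}\right]\hat{\boldsymbol k}\times\hat{\boldsymbol h}. \tag{1}
$$

An error in $\hat{\boldsymbol k}\cdot\hat{\boldsymbol h}$ thus has the same secular signature as $S$.

For the $2\,000\times10\,000$ km orbit of IGD, the two coefficients in Equation (1) are $409\ \mathrm{mas\,yr^{-1}}$ and $48.3\ \mathrm{rad\,yr^{-1}}$. The whole LT effect is equivalent to a tilt of 8.5 mas, so a one per cent measurement needs

$$
\sigma_{\hat{\boldsymbol k}\cdot\hat{\boldsymbol h}}\simeq0.085\ \mathrm{mas}. \tag{2}
$$

Their wider orbit gives 0.10 mas. A counter-orbiting pair removes the pole error when the two planes coincide, but the sum of the two tilts must still be known to 0.17 mas.

## 3. A combination of frequencies free from the zonal harmonics

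Let the planet be stationary and axisymmetric, with azimuthal mass currents. No symmetry between its hemispheres is assumed. In cylindrical coordinates $\varrho,\varphi,z$, the 1pN Hamiltonian per unit mass of a test particle is (Vieira et al. 2021, Eq. 12)

$$
H=\frac{p^2}{2}-U+\frac1{c^2}\left(\frac{U^2}{2}-\frac{3Up^2}{2}-\frac{p^4}{8}\right)+w\Lambda. \tag{3}
$$

Here, $\Lambda=p_\varphi$ is conserved, $U$ is the potential, and $w(\varrho,z)$ is the angular speed of frame dragging. Outside matter, both $U$ and the vector field $\varrho w\,\hat{\boldsymbol\varphi}$ are harmonic, so that

$$
\nabla^2U=0,\qquad\nabla^2w=-\frac2\varrho\,\partial_\varrho w. \tag{4}
$$

For a spin dipole, $w=2GS/(c^2r^3)$.

Put $Q\doteq\Lambda^2/(2\varrho^2)$. Up to terms quartic in $p_\varrho,p_z$, Equation (3) becomes $H=m\,(p_\varrho^2+p_z^2)/2+V$, with

$$
m=1-\frac{Q+3U}{c^2},\qquad V=Q-U+\frac{U^2-6UQ-Q^2}{2c^2}+w\Lambda. \tag{5}
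$$

A stable circular orbit is a minimum of $V(\varrho,z)$. Odd zonals may displace it from $z=0$. Its radius is denoted by $a$, and its angular speed is

$$
n=\partial_\Lambda V=m\Lambda/a^2+w. \tag{6}
$$

The squared frequencies $\kappa^2,\nu^2$ of small oscillations about it are the eigenvalues of $m$ times the Hessian of $V$. Their sum is the trace, whether or not the radial and vertical motions are coupled. Since $\partial_\varrho V=0$ on the orbit, the trace equals $m\nabla^2V$. Equations (4) and (5), with $\nabla^2Q=2\Lambda^2/\varrho^4$, then give to order $c^{-2}$

$$
\kappa^2+\nu^2=\frac{2m^2\Lambda^2}{a^4}+\frac{|\nabla U|^2-6\nabla U\cdot\nabla Q-|\nabla Q|^2}{c^2}-\frac{2\Lambda}{a}\,\partial_\varrho w. \tag{7}
$$

By Equation (6), the first term is $2(n-w)^2$. In the other two, the Newtonian relations $\Lambda=na^2$ and $\nabla U=\nabla Q=-n^2a\,\hat{\boldsymbol\varrho}$ suffice. With $v\doteq na$, one gets

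$$
\kappa^2+\nu^2=2n^2-\frac{6n^2v^2}{c^2}-2n\,(2w+a\,\partial_\varrho w). \tag{8}
$$

Therefore,

$$
\boxed{\ \mathcal D\doteq\frac{\kappa^2+\nu^2-2n^2}{2n}+\frac{3nv^2}{c^2}=\mathcal W\ } \tag{9}
$$

where the LT frequency is

$$
\mathcal W\doteq-\frac1\varrho\,\partial_\varrho(\varrho^2w)\Big|_{\rm orbit}=\frac{2GS}{c^2a^3}. \tag{10}
$$

The last equality holds in the equator of a spin dipole. The next spin moment is treated in Section 5.4.

No expansion in the $J_\ell$ has been made. Equation (9) holds for even and odd zonals of all degrees, for their products, and for the mixed terms in $J_\ell/c^2$. This matters in practice: for the orbit of Section 5, the $J_2^2$ terms exceed $10^4\,\mathcal W$, and the $J_2/c^2$ terms are of order $0.1\,\mathcal W$.

## 4. Selecting the orbital geometry

From now on, the inclination $i$, the node $\Omega$ and the argument of pericentre $\omega$ refer to the planet's equator. Since $\nu=n-\dot\Omega$ and $\kappa=n-\dot\Omega-\dot\omega$, the first term of $\mathcal D$ is $-(\dot\omega+2\dot\Omega)$ to first order in the precessions. The standard LT rates $\dot\Omega=\mathcal W$ and $\dot\omega=-3\mathcal W$, together with the Einstein advance $3nv^2/c^2$, reproduce Equation (9).

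The following statement is proved in Appendix B.

*Let a nontrivial linear combination of the first-order secular rates $\dot\Omega,\dot\omega$ of one orbit vanish for every $J_\ell$. Then either the orbit is polar and the combination is a multiple of $\dot\Omega$, or $e=\sin i=0$ and the combination is a multiple of $\dot\omega+2\dot\Omega\cos i$.*

The first case is that of IGD. Its $J_2$ bias is linear in the tilt, by Equation (1). The second case is the only other possibility, and its bias is quadratic. Indeed, define the equatorial apsidal rates

$$
K_\ell\doteq-\frac{\ell(\ell+1)}2\,P_\ell(0)\,nJ_\ell\left(\frac Ra\right)^\ell, \tag{11}
$$

where $P_\ell$ is the Legendre polynomial. Appendix A gives

$$
\mathcal D^{J_\ell}=\frac{K_\ell}{8}\left[(\ell^2+\ell+6)\,i^2+(\ell-1)(\ell-2)\,e^2\right]+\dots \tag{12}
$$

The sensitivity to a tilt is then $3K_2i$, against $K_2$ for a polar orbit of the same radius.

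Some eccentricity and inclination are needed to make $\kappa$ and $\nu$ observable. Let $e=2\sin(i/2)=\varepsilon\ll1$. For the orbit considered below, $\kappa/\nu\simeq0.9946$, so there is no resonance of order eight or less. By Birkhoff's theorem (Arnold 1989, Appendix 7), the Hamiltonian can be reduced through that order to a polynomial in the two oscillation actions. The actions are quadratic in the amplitudes, whence

$$
\mathcal D=\mathcal W+d_2\varepsilon^2+d_4\varepsilon^4+O(\varepsilon^6). \tag{13}
$$

This form does not rely on an expansion in the zonals. To first order in them, Appendix A yields

$$
d_2=\sum_\ell\frac{\ell^2-\ell+4}{4}\,K_\ell,\qquad d_4=\sum_\ell\frac{4\ell^3+7\ell^2-5\ell+26}{32}\,K_\ell. \tag{14}
$$

The choice of equal amplitudes cancels the terms in $\ell^4K_\ell$ from $d_4$.

Let the spacecraft fly two arcs, A and B, with the same $a$ and with $q\doteq\varepsilon_{\rm B}^2/\varepsilon_{\rm A}^2>1$. From each measured value of $\mathcal D$, subtract the full amplitude-dependent part predicted by a reference gravity field. Only the errors $\delta d_2,\delta d_4$ then remain in Equation (13). Richardson extrapolation of the two corrected values gives

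$$
\frac{q\,\mathcal D_{\rm A}-\mathcal D_{\rm B}}{q-1}=\mathcal W-\delta d_4\,\varepsilon_{\rm A}^2\varepsilon_{\rm B}^2+O(\varepsilon^6). \tag{15}
$$

The quadratic term has been removed for all degrees at once.

## 5. The case of a nearly circular, nearly equatorial Uranian orbiter

The planetary parameters adopted by IGD give $R=25\,559$ km, $GM=5.794\times10^{15}\ \mathrm{m^3\,s^{-2}}$, $J_2=3.5107\times10^{-3}$ and $S\simeq1.30\times10^{36}\ \mathrm{kg\,m^2\,s^{-1}}$. Let the height be 10 000 km, which is the apocentre height of their lower orbit. Then

$$
a=35\,559\ \mathrm{km},\quad v=12.77\ \mathrm{km\,s^{-1}},\quad n=11\,329\ \mathrm{rad\,yr^{-1}},\quad K_2=30.8\ \mathrm{rad\,yr^{-1}}, \tag{16}
$$

and

$$
\mathcal W=1.355\times10^{-6}\ \mathrm{rad\,yr^{-1}}=280\ \mathrm{mas\,yr^{-1}},\qquad 3nv^2/c^2=45.5\,\mathcal W. \tag{17}
$$

Two arcs of $T=2$ yr each are assumed, with $\varepsilon_{\rm A}=0.003$ and $\varepsilon_{\rm B}=0.006$. The transfer between them costs about $60\ \mathrm{m\,s^{-1}}$.

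### 5.1 The impact of the errors in the zonal harmonics

Suppose that $|\delta J_\ell|\le\delta J=10^{-6}$ for every $\ell$, with the least favourable signs. This is about the present error of $J_2$ and $J_4$ (Jacobson 2014).

With $x\doteq R/a$, one has $\sum_{\ell\ge0}|P_\ell(0)|x^\ell=g\doteq(1-x^2)^{-1/2}$. Each factor $\ell$ in the sum is produced by the operator $\vartheta\doteq x\,\mathrm d/\mathrm dx$. Equations (11) and (14) imply

$$
|\delta d_2|\le\frac{n\,\delta J}{8}\left(\vartheta^4+3\vartheta^2+4\vartheta\right)g=87\,n\,\delta J, \tag{18}
$$

$$
|\delta d_4|\le\frac{n\,\delta J}{64}\left(4\vartheta^5+11\vartheta^4+2\vartheta^3+21\vartheta^2+26\vartheta\right)g=687\,n\,\delta J. \tag{19}
$$

Here $g=1.438$, and $\vartheta^kg/g=1.069,\ 5.565,\ 43.16,\ 461.4,\ 6319$ for $k=1,\dots,5$. To first order in the zonals, the bias in Equation (15) is at most

$$
|\delta d_4|\,\varepsilon_{\rm A}^2\varepsilon_{\rm B}^2=0.52\ \mathrm{mas\,yr^{-1}}, \tag{20}
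$$

or 0.19 per cent of the signal.

The two arcs must be well matched. By Equation (18), a change of $\delta d_2$ between them by a fraction $f$ of its bound leaves a bias of $8.7f\,\mathcal W$. That bound varies locally as $a^{-15}$, and less than half of it comes from the $e^2$ term of Equation (12). Matching $a$ to one part in $10^5$ and $e/i$ to one part in $10^4$ thus limits the bias to about 0.2 per cent. This calls for trim manoeuvres accurate to a few $\mathrm{mm\,s^{-1}}$.

### 5.2 The range-rate signature

Let $\psi_n,\psi_\kappa,\psi_\nu$ be phases advancing at the rates $n,\kappa,\nu$. To first order in $\varepsilon$, neglecting the small zonal corrections to the amplitudes, the motion is

$$
\varrho=a(1-e\cos\psi_\kappa),\qquad\varphi=\psi_n+2e\sin\psi_\kappa,\qquad z=a\,i\sin\psi_\nu. \tag{21}
$$

Let $\hat{\boldsymbol N}$ point to the Earth, at latitude $\beta$ and inertial longitude $\lambda$ in the equatorial frame of Uranus. The orbital part of the range-rate, $\dot\rho=-\hat{\boldsymbol N}\cdot\dot{\boldsymbol r}$, consists of three spectral lines:

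$$
\dot\rho=v\cos\beta\,\sin\Phi_0+v\,e\cos\beta\,\sin\Phi_e-v\,i\sin\beta\,\cos\Phi_i. \tag{22}
$$

Their phases are $\Phi_0=\psi_n-\lambda$, $\Phi_e=\psi_n+\psi_\kappa-\lambda$ and $\Phi_i=\psi_\nu$. The combination

$$
\Phi\doteq(\Phi_e-2\Phi_0)+(\Phi_i-\Phi_0),\qquad\dot\Phi=\kappa+\nu-2n+2\dot\lambda, \tag{23}
$$

is unchanged by an along-track error, which shifts the three $\psi$ equally. It supplies the critical part of Equation (9), because

$$
\mathcal D=\dot\Phi-2\dot\lambda+\frac{(\kappa-n)^2+(\nu-n)^2}{2n}+\frac{3nv^2}{c^2}. \tag{24}
$$

Frequency errors enter the third term reduced by $K_2/n\simeq0.003$. The LT shift of the two weak lines accumulates on the scale $v\varepsilon\mathcal WT$, which is $0.1\ \mathrm{mm\,s^{-1}}$ for arc A.

Assume $\mathcal N$ samples with white noise $\sigma$, evenly spread in time and orbital phase. The phase of a line of amplitude $B$ then has variance $2\sigma^2/(\mathcal NB^2)$. Conservatively, let $\Phi_i-\Phi_0$ be read only from the modulation $v\,i\sin\beta\,\sin(\Phi_i-\Phi_0)$ of the amplitude of the main line, whose period is about 74 days. This doubles its variance, but needs no along-track coherence between passes. The error of the mean of $\Phi$ is

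$$
\sigma_\Phi=\frac{\sigma}{v\varepsilon\sqrt{\mathcal N}}\left(\frac2{\cos^2\beta}+\frac4{\sin^2\beta}\right)^{1/2}. \tag{25}
$$

Juno attains $\sigma\simeq0.01\ \mathrm{mm\,s^{-1}}$ over 60 s (Durante et al. 2020). Eight hours of such data per day give $\mathcal N=3.5\times10^5$ per arc. For a representative $\beta=30^\circ$, $\sigma_\Phi=0.39$ mas in arc A and half as much in arc B.

### 5.3 The impact of the errors in the pole and in the inclination

The pole does not enter Equation (9), but it is needed to compute $\lambda$ in Equation (24). A pole error is a small rotation $\boldsymbol\theta\perp\hat{\boldsymbol k}$ of the frame. From $\delta\hat{\boldsymbol N}=-\boldsymbol\theta\times\hat{\boldsymbol N}$,

$$
\delta\Phi=2\,\delta\lambda=2\tan\beta\,(\theta_x\cos\lambda+\theta_y\sin\lambda). \tag{26}
$$

The line of sight turns at the mean rate $n_{\rm U}=0.0748\ \mathrm{rad\,yr^{-1}}$. The secular drift of Equation (26) is at most $2\theta\,n_{\rm U}\sec^2\beta=0.20\,\theta\ \mathrm{yr^{-1}}$, against $48\,\theta\ \mathrm{yr^{-1}}$ for the polar orbit. If the pole were taken from elsewhere, 14 mas would suffice for one per cent.

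In fact, $\boldsymbol\theta$ can be fitted. Equation (26) depends on time only through the direction of the Earth, and so it shares the annual parallax, which the LT drift does not. Neglect the small ecliptic latitude of Uranus, and centre the arc on a quadrature. The line of sight then moves along the ecliptic by

$$
s(t)\simeq n_{\rm U}t+\Pi\cos(2\pi t/1\,\mathrm{yr}),\qquad\Pi=1/19.2. \tag{27}
$$

To first order in $s$, the residual phase is $b_0+b_1s(t)+\mathcal Wt$, with $b_0,b_1$ unknown. The functions $1$, $t$ and the cosine are orthogonal over the arc. The total slope $\mathcal W+b_1n_{\rm U}$ has variance $12\sigma_\Phi^2/T^2$, and the annual amplitude $b_1\Pi$ has variance $2\sigma_\Phi^2$. Hence, with no prior on the pole position,

$$
\sigma_{\mathcal D}=\sigma_\Phi\left(\frac{12}{T^2}+\frac{2n_{\rm U}^2}{\Pi^2}\right)^{1/2}=2.67\,\sigma_\Phi\ \mathrm{yr^{-1}}. \tag{28}
$$

A further free term in $s^2$, which allows for the second component of $\boldsymbol\theta$, changes this factor by less than one per cent. The two arcs give 1.05 and $0.52\ \mathrm{mas\,yr^{-1}}$. With the weights $4/3$ and $-1/3$ of Equation (15),

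$$
\sigma_{\mathcal W}=1.4\ \mathrm{mas\,yr^{-1}},\qquad\sigma_{\mathcal W}/\mathcal W=0.5\ \text{per cent}. \tag{29}
$$

As for the inclination, the more demanding arc is A, with sensitivity $(4/3)\,3K_2\varepsilon_{\rm A}=0.37\ \mathrm{yr^{-1}}$. One per cent requires

$$
\sigma_i\simeq7.6\ \mathrm{mas}, \tag{30}
$$

about 90 times the tolerance of Equation (2).

No external pole is needed to meet Equation (30) either. Equation (22) supplies $v\cos\beta$ and $v\,i\sin\beta$, which fix $i$ once $v$ is known. Their noise is negligible here. The speed follows from

$$
v^3=GM\,n\Big[1-\sum_{\ell\ge2}(\ell+1)P_\ell(0)J_\ell\,x^\ell\Big]. \tag{31}
$$

The zonal errors of Section 5.1 and the relative error $7\times10^{-7}$ of $GM$ give $|\delta v|/v\lesssim9\times10^{-7}$. Then $|\delta i|/i=(|\delta v|/v)\csc^2\beta$. A scale error common to both arcs cancels in Equation (15), which leaves

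$$
4K_2\varepsilon_{\rm A}^2\,\frac{|\delta v|}{v}\left|\csc^2\beta_{\rm A}-\csc^2\beta_{\rm B}\right|. \tag{32}
$$

For consecutive arcs at $\beta=30^\circ\pm4.3^\circ$, this is 0.16 per cent of $\mathcal W$. The same $\delta v$ affects the term $3nv^2/c^2$ by less than 0.01 per cent of $\mathcal W$. Added in quadrature, the errors of Sections 5.1–5.3 amount to 0.6 per cent.

### 5.4 From the Lense–Thirring frequency to the angular momentum

Any low orbiter also senses the spin octupole. Expanding the vector potential of each ring of rotating matter gives, in the equator,

$$
w=\frac{2GS}{c^2\varrho^3}\left[1+\frac{3\langle\varrho'^2-4z'^2\rangle}{8\varrho^2}+\dots\right],\qquad
\mathcal W=\frac{2GS}{c^2a^3}\left[1+\frac{9\langle\varrho'^2-4z'^2\rangle}{8a^2}+\dots\right], \tag{33}
$$

where the average over the interior is weighted by angular momentum.

To estimate the correction, model the planet as a rigidly rotating superposition of homogeneous spheroids whose focal radius $F$ grows with their size. Each contributes $\langle\varrho'^2-4z'^2\rangle=4F^2/7$. The mass-weighted mean of $F^2$ is $5J_2R^2$. Weighting by angular momentum favours the larger spheroids, so the required mean lies between this and the surface value $0.0453\,R^2$.

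The correction is then between 0.6 and 1.5 per cent. Without a better interior model, it adds about 0.5 per cent of uncertainty to $S$, for a total of 0.8 per cent.

## 6. Other perturbations and mission requirements

Let a small, position-dependent acceleration $\boldsymbol A$ be added. To first order, and away from resonances, only its average over $\varphi$ affects the frequencies.

With $\boldsymbol g$ the total averaged meridional field, the Newtonian equations are $\ddot\varrho=\Lambda^2/\varrho^3+g_\varrho$ and $\ddot z=g_z$. Their linearization gives $\kappa^2+\nu^2=3n^2-\partial_\varrho g_\varrho-\partial_zg_z$. Since $g_\varrho=-n^2a$ on the orbit,

$$
\delta\mathcal D=-\frac{\langle\nabla\cdot\boldsymbol A\rangle}{2n}. \tag{34}
$$

Every divergence-free field therefore drops out at first order. This covers the Sun, the satellites, the distant rings, the tides, the tesseral harmonics and a recoil fixed in inertial space.

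Drag from an azimuthally rotating atmosphere causes no first-order frequency shift either. Its vector field is invariant under $(\varphi,p_\varrho,p_z)\to-(\varphi,p_\varrho,p_z)$, which reverses the three phases. Its contribution to their rates is thus odd in the phases and averages to zero. The same argument applies to the mean azimuthal part of $\boldsymbol A$.

The following effects remain. They are not included in the budget of Section 5, and their figures are order-of-magnitude estimates. Each tolerance corresponds to one per cent of $\mathcal W$.

1. **Motion of the pole.** Miranda's orbit, inclined by $4.3^\circ$, precesses in about 18 yr. Conservation of angular momentum makes the pole nutate by about 0.7 arcsec, at about $0.2\ \mathrm{arcsec\,yr^{-1}}$. The resulting inertial term in $H$ has zero azimuthal average, but Equation (26) acquires a drift of up to $2\dot\theta\tan\beta$. The pole rate must be modelled to $2.4\ \mathrm{mas\,yr^{-1}}$, or one per cent. Its scale depends on $1/S$ and would have to be calibrated, for instance from the changes of several $\mathrm{mm\,s^{-1}}$ per year that it induces in $v\cos\beta$. By Equation (2), a polar orbiter must follow the same nutation to about $10^{-4}$ of its amplitude.

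2. **Ephemeris.** The error in the drift of the Earth–Uranus direction must be below about $1\ \mathrm{mas\,yr^{-1}}$.

3. **Non-gravitational forces.** By Equation (34), a constant radial acceleration must be known to $5\times10^{-12}\ \mathrm{m\,s^{-2}}$. Acceleration noise of spectral density $S_A$ at the orbital frequency gives an error of about $\sqrt{S_A/T}/(v\varepsilon)$, so $\sqrt{S_A}\lesssim10^{-10}\ \mathrm{m\,s^{-2}\,Hz^{-1/2}}$ is needed. A drag-free system is probably required. LISA Pathfinder did far better, although in a quieter environment (Armano et al. 2018).

4. **Ring material.** Matter of mean density $\rho_{\rm m}$ along the path adds $2\pi G\rho_{\rm m}/n$ to $\mathcal D$, so $\rho_{\rm m}\lesssim4\times10^{-10}\ \mathrm{kg\,m^{-3}}$ is needed. The orbit lies in the inner flank of the dusty $\zeta$ ring (Hedman et al. 2023), whose mass and impact hazard must be assessed.

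5. **Second-order gravitational terms.** Rescaling the classical lunar rates (Brouwer & Clemence 1961), a satellite of mass $m_s$, orbital radius $a_s$ and mean motion $n_s$ contributes about $(117/16)(m_s/M)^2(a/a_s)^6n^2/n_s$. This is $2\ \mathrm{mas\,yr^{-1}}$ for Ariel, and it can be modelled. Resonances with satellites and tesseral harmonics must be avoided.

Finally, capture into the equatorial plane requires an approach asymptote close to that plane, which restricts the arrival date. The aerocapture study of IGD would have to be repeated for this geometry.

## 7. Summary and conclusions

Only two geometries allow the secular precessions of one orbit to be freed from every zonal harmonic. In the polar one, the LT effect is equivalent to a tilt of less than about 10 mas. In the circular equatorial one, the tilt enters at second order, and Equation (9) gives the LT frequency for an arbitrary axisymmetric planet. Two arcs of different amplitude remove the leading cost of making the epicyclic motion observable.

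The requirements for a one per cent measurement at Uranus compare as follows. The first two columns refer to the lower orbit of IGD.

| | Polar orbiter | Counter-orbiting pair | This work |
|---|---|---|---|
| Spacecraft | 1 | 2 | 1 |
| Orbital tilt | 0.085 mas | 0.17 mas (sum of the two) | 7.6 mas, read from the Doppler amplitudes |
| Pole position | 0.085 mas | cancels if the planes coincide | fitted with no prior (14 mas if not fitted) |

With Juno-like tracking for four years and no improvement in the gravity field, the analytical budget is 0.6 per cent on the LT frequency and 0.8 per cent on $S$. These figures do not establish that a mission can reach such accuracy. That will need a full covariance analysis, with occultation gaps, coloured noise and the effects of Section 6.

## Data availability

No data were generated. All the figures follow from the formulas and constants quoted.

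## Appendix A. The secular rates due to a zonal harmonic of any degree

The disturbing function of degree $\ell$ is $-(GM/r)J_\ell(R/r)^\ell P_\ell(\hat{\boldsymbol k}\cdot\hat{\boldsymbol r})$. By the addition theorem, the Legendre factor averages over $\omega$ to $P_\ell(0)P_\ell(\cos i)$, which vanishes for odd $\ell$. The average of $(a/r)^{\ell+1}$ over the mean anomaly is

$$
A_\ell=\frac1{2\pi}\int_0^{2\pi}\frac{\mathrm dE}{(1-e\cos E)^\ell}=\sum_{k\ge0}\frac{(\ell)_{2k}}{4^k(k!)^2}\,e^{2k}, \tag{A.1}
$$

where $(\ell)_j$ is the rising factorial.

Put $L\doteq\ell(\ell+1)/2$, $\eta\doteq\sqrt{1-e^2}$ and $A_\ell'\doteq\mathrm dA_\ell/\mathrm d(e^2)$. The averaged disturbing function is $na^2(K_\ell/L)A_\ell P_\ell(\cos i)$. Lagrange's equations give

$$
\dot\Omega=-\frac{K_\ell}{L}\,\frac{A_\ell}{\eta}\,P_\ell'(\cos i),\qquad
\dot\omega+\dot\Omega\cos i=\frac{K_\ell}{L}\,2\eta A_\ell'\,P_\ell(\cos i). \tag{A.2}
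$$

At $e=0$ or $\sin i=0$, the rates are understood as limits.

Thus $\mathcal D^{J_\ell}=-(\dot\omega+2\dot\Omega)=K_\ell\,(XY-ZP_\ell)$. With $u\doteq2(1-\cos i)$, $b\doteq(\ell+2)(\ell+3)$ and $d\doteq(\ell+4)(\ell+5)$, the four factors are

$$
\begin{aligned}
X&\doteq\frac{A_\ell}{\eta}=1+\frac{L+1}{2}\,e^2+\frac{Lb+8L+12}{32}\,e^4+\dots,\\
Y&\doteq\frac{(2-\cos i)P_\ell'}{L}=1-\frac{L-3}{4}\,u+\frac{(L-1)(L-9)}{48}\,u^2+\dots,\\
Z&\doteq\frac{2\eta A_\ell'}{L}=1+\frac{b-4}{8}\,e^2+\frac{bd-12b-24}{192}\,e^4+\dots,\\
P_\ell&=1-\frac L2\,u+\frac{L(L-1)}{16}\,u^2+\dots
\end{aligned} \tag{A.3}
$$

The constant term of $XY-ZP_\ell$ vanishes, as Equation (9) requires. The next terms are

$$
\frac{L+3}{4}\,u+\frac{4L+8-b}{8}\,e^2, \tag{A.4}
$$

which give Equation (12). For $e^2=u=\varepsilon^2$, they sum to $(\ell^2-\ell+4)\,\varepsilon^2/4$. The coefficient of $\varepsilon^4$ is

$$
\frac{18Lb-bd+12b-32L^2+20L+204}{192}=\frac{4\ell^3+7\ell^2-5\ell+26}{32}. \tag{A.5}
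$$

This proves Equation (14).

As a check, the textbook $J_2$ rates give $\mathcal D^{J_2}=K_2(1-\cos i)(1+5\cos i)/(2\eta^4)$. Its expansion is $K_2\,(3\varepsilon^2/2+19\varepsilon^4/8+\dots)$, in agreement with the above for $\ell=2$.

## Appendix B. The orbits which allow all the zonal harmonics to be cancelled

Any linear combination of the two rates can be written as $\alpha_1\dot\Omega+\alpha_2(\dot\omega+\dot\Omega\cos i)$. The coefficients may depend on the orbit, but not on $\ell$. By Equation (A.2), the combination vanishes for every zonal if and only if

$$
\alpha_1P_\ell'(\cos i)=\alpha_2\,\zeta_\ell\,P_\ell(\cos i),\qquad\zeta_\ell\doteq\frac{2\eta^2A_\ell'}{A_\ell}>0, \tag{B.1}
$$

for all even $\ell\ge2$.

If $\alpha_2=0$, the equation for $\ell=2$ gives $\cos i=0$, and all the others are then satisfied. This is the polar case.

Otherwise, set $\alpha_2=1$. For $e=0$, $\zeta_\ell=\ell(\ell+1)/2$. For $0<e<1$, the quantity $\ell^{-1}\,\mathrm d\ln A_\ell/\mathrm de$ is the mean of $\cos E/(1-e\cos E)$ with weight $(1-e\cos E)^{-\ell}$. As $\ell\to\infty$, the weight concentrates at $E=0$, and the mean tends to $1/(1-e)$. Therefore,

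$$
\frac{\zeta_\ell}{\ell}\to\frac{1+e}{e}\quad(e>0),\qquad\frac{\zeta_\ell}{\ell}\to\infty\quad(e=0). \tag{B.2}
$$

Suppose that $0<i<\pi$. Put $\phi_\ell\doteq(\ell+1/2)\,i-\pi/4$ and $C_\ell\doteq\sqrt{2/(\pi\ell\sin i)}$. The asymptotic formulas for Jacobi polynomials (Szegő 1975, Theorem 8.21.8) give

$$
P_\ell=C_\ell\left[\cos\phi_\ell+O(\ell^{-1})\right],\qquad
P_\ell'=\frac{\ell\,C_\ell}{\sin i}\left[\sin\phi_\ell+O(\ell^{-1})\right]. \tag{B.3}
$$

Equation (B.1) then makes $(\cos\phi_\ell,\sin\phi_\ell)$ asymptotically orthogonal to the direction of $(\zeta_\ell/\ell,\,-\alpha_1/\sin i)$. By Equation (B.2), that direction has a limit. Hence $\phi_\ell$ converges modulo $\pi$ along the even degrees. Since $\phi_{\ell+2}-\phi_\ell=2i$, this forces $i=\pi/2$. But then Equation (B.1) for $\ell=2$ reads $0=-\zeta_2/2$, a contradiction.

It follows that $\cos i=\pm1$, and Equation (B.1) becomes $\zeta_\ell=\pm\alpha_1\,\ell(\ell+1)/2$. Since $\zeta_\ell>0$, it grows quadratically with $\ell$. By Equation (B.2), this is possible only for $e=0$. In that case all the equations hold with $\alpha_1=\cos i$, and the combination is $\dot\omega+2\dot\Omega\cos i$, as stated in Section 4.
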